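# Tucker tensor factor models: asymptotic normality of projected mode-wise PCA for every order and shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** The loadings of a Tucker tensor factor model are commonly estimated by mode-wise principal components followed by projection steps. Under weakly dependent noise, Zhang, Li, Liu and Guo (2022) obtained the limit distribution of the projected estimator only for tensors of order at most two. We treat every order, with the sample size and the mode sizes diverging at arbitrary relative speeds. We find the exact convergence rate and the leading bias, which are the same after one projection and after any number of iterations. This gives a sharp condition for asymptotic normality around the true loadings. Under a joint moment condition on the noise, the one-step estimator is asymptotically normal around a shifted center with no growth restriction at all. Finally, for finite-range or polynomially decaying serial correlation, we give a necessary and sufficient condition on the dimensions for any estimator to have the oracle normal limit. A cross-fitted version of projected mode-wise PCA has this limit throughout that range.

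## 1 Introduction

Trade networks, videos and multiway economic panels are recorded as sequences of tensors. A factor model summarizes such data by one loading matrix for each mode, and interpreting the loadings requires a measure of their uncertainty. We study this problem in the Tucker tensor factor model

$$
\mathcal X_t=\mathcal S_t+\mathcal E_t,\qquad \mathcal S_t=\mathcal F_t\times_1A_1\times_2\cdots\times_DA_D,\qquad t\in[T]. \tag{1.1}
$$

Here $\mathcal X_t\in\mathbb R^{p_1\times\cdots\times p_D}$ is observed, $\mathcal F_t\in\mathbb R^{k_1\times\cdots\times k_D}$ is a latent factor, and the loadings $A_d\in\mathbb R^{p_d\times k_d}$ are nonrandom. The order $D\ge2$ and the factor numbers are fixed and known. All limits are taken as $\min(T,p_1,\dots,p_D)\to\infty$. Put

$$
p=\prod_dp_d,\qquad p_{-d}=\frac p{p_d},\qquad \epsilon_d=\frac1{\sqrt{Tp_{-d}}},\qquad r_d=\epsilon_d+\frac1p+\sum_{j\ne d}\epsilon_j^2 .
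$$

### 1.1 Motivation: normality beyond matrix observations

An oracle who knows the factors and the other loadings can estimate a row of $A_d$ by least squares, with an asymptotically normal error of order $\epsilon_d$. We ask when a feasible estimator has the same limit.

Zhang, Li, Liu and Guo (2022), henceforth ZLLG, analyze projected mode-wise PCA (PmoPCA) and its iterated version (IPmoPCA). Their Theorem 4.1 bounds the average squared row error of PmoPCA by

$$
O_p\Big\{r_d^2+\sum_{j\ne d}\Big(\frac1{Tp_j^2}+\frac1{p_d^2p_j^4}\Big)\Big\}. \tag{1.2}
$$

When $D\ge3$, the terms $1/(Tp_j^2)$ cannot all be $o(\epsilon_d^2)$. For this reason their central limit theorem (Theorem 4.2) is confined to $D\le2$. Their Theorem 4.4 improves (1.2) recursively for the iterates, without a limit distribution.

We prove the following.

1. Under their assumptions, the whole sum in (1.2) can be deleted. PmoPCA and every IPmoPCA iterate have error $O_p(r_d)$, and this order is attained.
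2. For every $D$, these estimators have the oracle limit if
$$
T=o(p_d\,p)\qquad\text{and}\qquad p_j=o(Tp_d\,p_{-j})\quad\text{for all }j\ne d. \tag{1.3}
$$
The condition cannot be weakened. For equal mode sizes $q$ it reads $T=o(q^{D+1})$.
3. Under a joint moment condition on the noise, a failure of (1.3) affects only the center. PmoPCA is always asymptotically normal with the oracle covariance.
4. Suppose the serial correlation beyond lag $h$ is of order $\vartheta(h)$, with polynomial decay or finite range. Then some estimator has the oracle limit throughout the model class if and only if
$$
T=o(p_d\,p)\qquad\text{and}\qquad \vartheta(T)^2p_j=o(Tp_d\,p_{-j})\quad\text{for all }j\ne d. \tag{1.4}
$$
A cross-fitted estimator that does not use $\vartheta$ has the limit whenever (1.4) holds.

### 1.2 Related works

**Dependent noise.** The inferential theory of principal components is due to Bai (2003) for vectors. Yu, He, Kong and Zhang (2022) develop it for projected estimators of matrix factor models. For $D=2$, the upper bound $r_d$ and the sufficiency of (1.3) recover their results.

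The closest work for general $D$ is Barigozzi, He, Li and Trapani (2022). They argue that one projection suffices and derive limit distributions under growth restrictions. Their rate, as tabulated by Barigozzi, Cho and Maeng (2024, Table 1), contains the term $1/(Tp_d)$. For equal mode sizes, this term is negligible against $\epsilon_d$ only if $q^{D-3}=o(T)$.

Barigozzi, Cho and Maeng (2024) prove normality of a truncated estimator after at most two iterations, with fewer moments than we need. For bounded factors they report the rate $\epsilon_d+1/p$ under cross-sectional independence, and an additional term for mixing random fields. Han, Chen, Yang and Zhang (2024) and Chen and Lam (2024) give rates that allow weak factors. We know of no earlier limit theorem covering every order and shape under dependent noise, or of a matching necessary condition.

**Independent noise.** Xia, Zhang and Zhou (2022), Babii, Ghysels and Pan (2022) and Agterberg and Zhang (2024) give distribution theory for Tucker decompositions with independent noise entries. They allow weaker signals than we do.

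**Bias and cross-fitting.** Our bias terms are incidental parameter effects of the kind found by Bai (2009). Cross-fitting follows Chernozhukov et al. (2018), and leaving out neighboring time blocks follows Semenova et al. (2023). Our impossibility proof uses a bounded analogue of the nonidentifiability of Gaussian errors-in-variables models (Reiersøl, 1950).

### 1.3 Organization

Section 2 defines the estimators, Section 3 states the assumptions and results, and Section 4 concludes. The proofs are in the Supplementary material.

## 2 Projected mode-wise PCA estimation and cross-fitting

Write $X_t^{(d)},F_t^{(d)},E_t^{(d)}$ for the mode-$d$ matricizations and $A_{-d}=\bigotimes_{l\ne d}A_l$. Then

$$
X_t^{(d)}=A_dF_t^{(d)}A_{-d}^\top+E_t^{(d)}.
$$

Let $\operatorname{eig}(M,k)$ contain the $k$ leading orthonormal eigenvectors of $M$. The norms $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_\infty$ are the spectral norm, the Frobenius norm and the largest absolute row sum. The $i$th row of $M$, viewed as a column, is $M_{i\cdot}$.

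### 2.1 Projected and iterative projected estimation

The mode-wise PCA (moPCA) estimator is

$$
\widehat A_d=\sqrt{p_d}\operatorname{eig}\Big(\sum_tX_t^{(d)}X_t^{(d)\top},k_d\Big).
$$

Given current estimates $\breve A_l$ of the other loadings, a *projection step* in mode $d$ returns

$$
\sqrt{p_d}\operatorname{eig}\Big(\sum_tX_t^{(d)}\breve A_{-d}\breve A_{-d}^\top X_t^{(d)\top},k_d\Big). \tag{2.1}
$$

A *projected estimator* $\widetilde A_d$ is the output of any finite sequence of projection steps that starts from the moPCA estimators and ends in mode $d$. The order and number of steps may depend on the data. A single step gives PmoPCA, and cyclic updating gives IPmoPCA.

### 2.2 Cross-fitted estimation

In (2.1), the estimate $\breve A_j$ contains the same noise that it multiplies. This causes a bias of order $\epsilon_j^2$, which matters when mode $j$ is very long.

To reduce it, split $[T]$ into consecutive blocks $I_1,\dots,I_4$ whose lengths differ by at most one. Pair $I_1$ with $I_3$ and $I_2$ with $I_4$, and write $\bar b$ for the partner of $b$. Paired blocks are at least $T/4$ apart. Let $\widehat A_l^{[b]}$ be the moPCA estimator computed from $I_{\bar b}$, and define

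$$
\check A_d=\sqrt{p_d}\operatorname{eig}\Big(\sum_{b=1}^4\sum_{t\in I_b}X_t^{(d)}\widehat A^{[b]}_{-d}\widehat A^{[b]\top}_{-d}X_t^{(d)\top},k_d\Big). \tag{2.2}
$$

Loadings are identified only up to rotation. From now on, each estimator of $A_d$ is *aligned*: it is multiplied on the right by the orthogonal matrix that brings it closest to $A_d$ in Frobenius norm. Alignment does not change projection steps, row norms or estimated signals.

## 3 Theoretical results

### 3.1 Assumptions

Let $\mathcal H$ be either the trivial $\sigma$-field or the $\sigma$-field generated by the factors. Write $\mathbb E_{\mathcal H}$ and $\operatorname{Var}_{\mathcal H}$ for conditional moments. The moment bounds below need only hold on $\mathcal H$-measurable events of probability tending to one. In them, $c$ is a constant and $M$ ranges over all nonrandom matrices of the appropriate size.

Let $e_t=\operatorname{vec}(\mathcal E_t)$, with entries $e_{t,\mathbf i}$. Let $f_{t\alpha}$ be the entries of $\mathcal F_t$, and put $\xi_\alpha=T^{-1/2}\sum_tf_{t\alpha}e_t$.

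**Assumption 1.** *Tensor factor.* For each $d$, $T^{-1}\sum_tF_t^{(d)}F_t^{(d)\top}\to_p\Sigma_d$, a nonrandom positive definite matrix.

**Assumption 2.** *Loading matrices.* For each $d$, the entries of $A_d$ are bounded by $c$ and $A_d^\top A_d=p_dI$.

The case $A_d^\top A_d/p_d\to I$ reduces to this one by absorbing $(A_d^\top A_d/p_d)^{1/2}$ into the factor.

**Assumption 3.** *Weakly dependent noise.* For all $t$, $\mathbb E_{\mathcal H}e_t=0$ and $\|\mathbb E_{\mathcal H}e_te_t^\top\|_\infty\le c$. Also,
$$\operatorname{Var}_{\mathcal H}\Big(\sum_te_t^\top Me_t\Big)\le cT\|M\|_F^2 .$$

**Assumption 4.** *Weak dependence between factor and noise.* For all $\alpha,\alpha'$,
$$\|\mathbb E_{\mathcal H}\xi_\alpha\xi_{\alpha'}^\top\|_\infty\le c,\qquad \operatorname{Var}_{\mathcal H}(\xi_\alpha^\top M\xi_{\alpha'})\le c\|M\|_F^2 .$$

**Assumption 5.** *Central limit theorem.* For the mode $d$ and row $i$ under study,
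$$\epsilon_d\sum_tF_t^{(d)}A_{-d}^\top E^{(d)}_{t,i\cdot}\Rightarrow N(0,\Omega_{di}),$$
where $\Omega_{di}$ is positive definite.

With trivial $\mathcal H$, Assumptions 1–5 follow from Assumptions 2–6 of ZLLG, because the spectral norm of a covariance matrix is at most its largest absolute row sum. Here we read their Assumptions 5.2 and 5.3 with absolute values inside the sums, as their proofs require. We do not use their mixing, eighth-moment or distinct-eigenvalue conditions.

Allowing conditioning is useful. For i.i.d. standard normal scalar factors and independent standard normal noise, the squares of two different entries of $\xi_1$ have covariance $2/T$. The unconditional version of Assumption 4 then forces $p=O(T)$, while the conditional version imposes no restriction.

Some results need a joint condition on the whole noise array $e=(e_1^\top,\dots,e_T^\top)^\top$. Let $\vartheta:[0,\infty)\to[0,1]$ be nonincreasing with $\vartheta(0)=1$.

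**Assumption 6($\vartheta$).** *Serial decay.* The field $\mathcal H$ is generated by the factors, and the following hold.

1. The limits in Assumption 1 also hold for the average over each block $I_b$.
2. $\mathbb E_{\mathcal H}e=0$ and $\operatorname{Var}_{\mathcal H}(e^\top Me)\le c\|M\|_F^2$.
3. There are nonrandom $\gamma_{ts}=\gamma_{st}$ with
$$\|\mathbb E_{\mathcal H}e_te_s^\top\|_\infty\le\gamma_{ts},\qquad \sum_{s:|s-t|\ge h}\gamma_{ts}\le c\,\vartheta(h)\quad\text{for all }t\text{ and }h\ge0 .$$

The choice $\vartheta\equiv1$ requires only summable covariances. Part 2 holds if, given the factors, $e$ is a linear image of independent standardized variables with bounded fourth moments, under a map of bounded spectral norm.

Assumption 6 implies Assumptions 3 and 4, on $[T]$ and on each block. To check Assumption 4, put $\phi_\alpha=T^{-1/2}(f_{t\alpha})_t$, which has bounded norm with probability tending to one. The row sums are at most $\sum_{t,s}|\phi_{\alpha t}|\gamma_{ts}|\phi_{\alpha's}|\le c\|\phi_\alpha\|\|\phi_{\alpha'}\|$, and $\xi_\alpha^\top M\xi_{\alpha'}=e^\top(\phi_\alpha\phi_{\alpha'}^\top\otimes M)e$.

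### 3.2 Theoretical properties

Let $U_d=A_d/\sqrt{p_d}$, $B_d=A_{-d}/\sqrt{p_{-d}}$, $P_d=U_dU_d^\top$ and $P_d^\perp=I-P_d$. The leading error of the oracle is

$$
L_d=\frac1{Tp_{-d}}\sum_tE_t^{(d)}A_{-d}F_t^{(d)\top}\Sigma_d^{-1}.
$$

For $j\ne d$, let $L_{d,j}$ be the same expression with $A_j$ replaced by $L_j$ inside $A_{-d}$. Define the bias matrices

$$
\beta_{d,0}=\frac1{Tp}P_d^\perp\sum_t\mathbb E_{\mathcal H}\big(E_t^{(d)}B_dB_d^\top E_t^{(d)\top}\big)A_d\Sigma_d^{-1},\qquad \beta_{d,j}=P_d^\perp\,\mathbb E_{\mathcal H}L_{d,j}.
$$

To cover row-wise and average errors together, fix a row $i$ and put $|M|_i=\|M_{i\cdot}\|+p_d^{-1/2}\|M\|_F$.

**Theorem 3.1.** *Under Assumptions 1–4, uniformly over all projected estimators,*

$$
\Big|\widetilde A_d-A_d-L_d-\beta_{d,0}-\sum_{j\ne d}\beta_{d,j}\Big|_i=o_p(r_d).
$$

*Moreover, $|L_d|_i=O_p(\epsilon_d)$, $|\beta_{d,0}|_i=O_p(1/p)$ and $|\beta_{d,j}|_i=O_p(\epsilon_j^2)$. In particular,*

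$$
\frac1{p_d}\|\widetilde A_d-A_d\|_F^2=O_p\Big(\frac1{Tp_{-d}}+\frac1{p^2}+\sum_{j\ne d}\frac1{T^2p_{-j}^2}\Big).
$$

Thus further iterations change neither the leading random term nor the leading bias.

We say that an aligned estimator $\bar A_d$ has the *oracle limit* if

$$
\sqrt{Tp_{-d}}\,(\bar A_{d,i\cdot}-A_{d,i\cdot})\Rightarrow N(0,\Sigma_d^{-1}\Omega_{di}\Sigma_d^{-1}).
$$

In the eigenbasis of $\Sigma_d$, this is the covariance in Theorem 4.2 of ZLLG.

**Theorem 3.2.** *Let $D\ge2$ be arbitrary.*

*(i) Under Assumptions 1–5 and condition (1.3), every projected estimator has the oracle limit.*

*(ii) Let Assumptions 1, 2, 5 and 6 hold with $\vartheta\equiv1$, and let $\widetilde A_d$ be PmoPCA. There is an $\mathcal H$-measurable matrix $A_d^*$ such that, with no restriction on the relative growth of $T,p_1,\dots,p_D$,*

$$
\sqrt{Tp_{-d}}\,(\widetilde A_{d,i\cdot}-A^*_{d,i\cdot})\Rightarrow N(0,\Sigma_d^{-1}\Omega_{di}\Sigma_d^{-1}).
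$$

When a shift is needed, $A_d^*$ is obtained by applying PmoPCA to the conditional expectation of a Gram matrix of the data.

**Remark 1.** (Sharpness) Take all $k_l=1$, all loadings equal to one, and independent random signs as factors. Let the noise entries be centered Gaussian, independent of each other and of the factors. Let their variance $\sigma_{i_d}^2$ alternate between 1 and 2 along mode $d$, with average $\bar\sigma^2$. Direct calculation gives

$$
(\beta_{d,0})_i=\frac{\sigma_i^2-\bar\sigma^2}p,\qquad (\beta_{d,j})_i=\frac{\sigma_i^2-\bar\sigma^2}{Tp_{-j}} .
$$

These biases have the same sign. In this model every projected estimator therefore has error of exact order $r_d$, and it has the oracle limit if and only if (1.3) holds.

For the signal part, the biases are always negligible. Let $\widetilde{\mathcal S}_t$ be $\mathcal X_t$ multiplied in each mode $d$ by $\widetilde A_d\widetilde A_d^\top/p_d$.

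**Theorem 3.3.** *Let Assumptions 1–4 hold, fix $t$ with $\mathcal F_t=O_p(1)$, and put $\varrho=p^{-1/2}+\sum_d\epsilon_d$. At any given entry,*

$$
\widetilde{\mathcal S}_t-\mathcal S_t=\mathcal E_t\times_1P_1\cdots\times_DP_D+\sum_d\mathcal F_t\times_dL_d\times_{l\ne d}A_l+o_p(\varrho)=O_p(\varrho).
$$

This removes the terms $1/(\sqrt Tp_d)$ and $1/(p_{d_1}p_{d_2}^2)$ from Theorem 4.3(b) of ZLLG.

We next consider the cross-fitted estimator.

**Theorem 3.4.** *Under Assumptions 1, 2 and 6($\vartheta$),*

$$
|\check A_d-A_d-L_d|_i=o_p(\epsilon_d)+O_p\Big\{\frac1p+\vartheta(T/4)\max_{j\ne d}\epsilon_j^2\Big\}.
$$

For the converse, fix the factor numbers and the sequence of dimensions. Let $\mathfrak C(\vartheta)$ be the class of all sequences of models satisfying Assumptions 1, 2, 5 and 6($\vartheta$). Put

$$
\rho=\max\Big\{\frac1p,\ \vartheta(T)\max_{j\ne d}\epsilon_j^2\Big\}.
$$

Condition (1.4) says exactly that $\rho=o(\epsilon_d)$.

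**Theorem 3.5.**

*(i) If an estimator has the oracle limit for every member of $\mathfrak C(\vartheta)$, then (1.4) holds.*

*(ii) Suppose a confidence interval for $\|A_{d,i\cdot}\|$ has asymptotic coverage at least $1-a$ for every member of $\mathfrak C(\vartheta)$. Then, for some member, its length is at least $\rho$ with probability at least $1-2a-o(1)$.*

Theorems 3.4 and 3.5 give the exact range for oracle inference.

**Corollary 3.6.** *Suppose $\vartheta(T/4)=O\{\vartheta(T)\}$. This includes $\vartheta(h)=(1+h)^{-a}$ for every $a\ge0$, and every $\vartheta$ that vanishes eventually. An estimator with the oracle limit throughout $\mathfrak C(\vartheta)$ exists if and only if (1.4) holds. In that case $\check A_d$ is such an estimator.*

For serially uncorrelated noise, the only condition is $T=o(p_dp)$, however unbalanced the tensor. Taking $\vartheta\equiv1$ shows that, under Assumptions 1–5 alone, no estimator has the oracle limit on a larger range than PmoPCA.

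**Remark 2.** (Confidence intervals) The proof of Theorem 3.4 also applies to the four estimators obtained by keeping one block $b$ in (2.2). Assume the conditions of Corollary 3.6 and (1.4), with $\|A_{d,i\cdot}\|$ bounded away from zero. Suppose also that the four block sums in Assumption 5 converge jointly to independent, identically distributed normal vectors. The Student $t_3$ interval based on the four estimates of $\|A_{d,i\cdot}\|$, as in Ibragimov and Müller (2010), is then asymptotically exact. Its length is $O_p(\epsilon_d)$, and it needs no estimate of the noise covariance.

**Remark 3.** (Comparison of convergence rates) Table 1 compares the bounds for equal mode sizes.

*Table 1. Average squared row error when $p_1=\dots=p_D=q$ and $D\ge3$.*

| Result | Bound |
|---|---|
| ZLLG, one projection | $(Tq^2)^{-1}+q^{-6}$ |
| ZLLG, three iterations, $D=10$ | $(Tq^9)^{-1}+(T^3q^6)^{-1}+(T^4q^5)^{-1}+q^{-20}$ |
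| Barigozzi, He, Li and Trapani | $(Tq^{D-1})^{-1}+(Tq)^{-2}+q^{-2D}$ |
| Theorem 3.1, one or more projections | $(Tq^{D-1})^{-1}+q^{-2D}$ |

## 4 Conclusion

The order of the tensor does not obstruct normal inference on the loadings. One projection already gives the oracle fluctuation, and the only obstruction is bias. Cross-fitting reduces the bias from a long mode as far as the serial correlation permits. The bias of order $1/p$ reflects a lack of identification.

Our results concern strong factors with fixed, known factor numbers. For geometric serial decay, the sufficient condition involves $\vartheta(T/4)$ and the necessary one involves $\vartheta(T)$. These can differ only when some mode size is exponentially large in $T$.

---

# Supplementary material

Section S1 treats moPCA, Section S2 proves the theorems, and Section S3 proves three lemmas that do not depend on the earlier sections.

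The main proof rests on one observation. In all modes but at most one, the error in estimating $U_l$ is $o_p(p_l^{-1/2})$. In moment bounds, such an estimator can be replaced by a nonrandom matrix of bounded Frobenius norm (Lemma 2). Only the remaining mode needs an expansion.

**Notation.** The letter $C$ denotes a generic constant. Unless stated otherwise, orders of matrices refer to the Frobenius norm. Kronecker products are understood up to a fixed reordering of indices, and $[M_t]_t$ denotes horizontal concatenation. Put

$$
N=Tp,\qquad Z_l=N^{-1/2}[E_t^{(l)}]_t,\qquad \Xi_\alpha^{(l)}=T^{-1/2}\sum_tf_{t\alpha}E_t^{(l)} .
$$

We sometimes treat time as mode $0$, with $p_0=T$ and $Z_0=N^{-1/2}(e_1,\dots,e_T)^\top$. Write $F_t^{(l)}=\sum_\alpha f_{t\alpha}J_\alpha^{(l)}$ with fixed matrix units $J_\alpha^{(l)}$. Then $\epsilon_l^2=p_l/N$ and

$$
L_l=\epsilon_l\sum_\alpha\Xi_\alpha^{(l)}B_lJ_\alpha^{(l)\top}\Sigma_l^{-1}. \tag{S1}
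$$

**Long and short modes.** Call $l\in[D]$ *long* if $p_l>\sqrt T\,p_{-l}$, and *short* otherwise. At most one mode is long. By passing to subsequences, we may assume that this classification does not change. Define

$$
s_l=\max(p_l^{-1/2},T^{1/4}\epsilon_l),\qquad S_l=P_l+s_lP_l^\perp,\qquad \eta^2=T^{-1/4}+\max_{l\in[D]}p_l^{-1/2}.
$$

For a short mode, $s_l=p_l^{-1/2}$. For a long mode $j$ and any $d\ne j$, $s_j=T^{1/4}\epsilon_j\le p_d^{-1/2}$. For every mode,

$$
r_l\le C(\epsilon_l+1/p_l)\le C\eta^2s_l,\qquad \eta\to0. \tag{S2}
$$

Let $\mathcal N_l$ be the set of $p_l\times k_l$ matrices $V$ with orthonormal columns and $\|V-U_l\|_F\le\eta s_l$.

**Flat matrices and probes.** A matrix with $n$ rows is *flat* if every row has norm at most $Cn^{-1/2}$. The matrices $U_l$ and $P_l$ are flat, as are Kronecker products of flat matrices.

A *probe* is a nonrandom matrix $x$ with $p_d$ rows whose columns satisfy $\sum_a\|x_a\|_1^2\le C$. In particular $\|x\|_F\le C$. By Assumption 2, the $i$th column of $P_d^\perp$ and the matrix $P_d^\perp/\sqrt{p_d}$ are probes. We call these two the *basic probes*. The matrix $U_d/\sqrt{p_d}$ is also a probe.

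## S1 Properties of moPCA estimators

The rate in the following proposition is Proposition 2 of ZLLG. We also need the size of the remainder.

**Proposition 1.** *Under Assumptions 1–4, $V_l=\widehat A_l/\sqrt{p_l}$ satisfies*

$$
V_l-U_l=N^{-1/2}P_l^\perp\sum_\alpha\Xi_\alpha^{(l)}B_lJ_\alpha^{(l)\top}\{\Sigma_l^{-1}+o_p(1)\}+O_p(1/p_l+\epsilon_l^2).
$$

*Hence $V_l-U_l=O_p(\epsilon_l+1/p_l)$, and $V_l\in\mathcal N_l$ with probability tending to one.*

*Proof.* Apply Lemma 3 with $W=Z_l$ and $\Phi=T^{-1/2}[F_t^{(l)}B_l^\top]_t$. By Lemma 1(a),

$$
W\Phi^\top=N^{-1/2}\sum_\alpha\Xi_\alpha^{(l)}B_lJ_\alpha^{(l)\top}=O_p(\epsilon_l).
$$

By Lemma 1(c), $WW^\top U_l=O_p(1/p_l+\epsilon_l^2)$. The remainder in Lemma 3 is therefore $O_p\{(\epsilon_l+1/p_l)^2\}$. The last claim follows from (S2). $\square$

## S2 Proofs of the theorems

We drop the index $d$ from $U_d,B_d,P_d,\Sigma_d$ and from mode-$d$ matricizations.

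### Proof of Theorem 3.1

Consider a projection step in mode $d$ with normalized inputs $V_l\in\mathcal N_l$, and put $\widehat B=\bigotimes_{l\ne d}V_l$. Its normalized output consists of the leading left singular vectors of

$$
Y=U\Phi+W,\qquad \Phi=T^{-1/2}[F_tB^\top\widehat B]_t,\qquad W=N^{-1/2}[E_t\widehat B]_t .
$$

Since $B^\top\widehat B=I+O(\eta)$, Lemma 3 applies. Every stochastic bound below is dominated by a random variable that does not depend on the inputs. The bounds therefore hold uniformly, and the inputs may depend on the data. Throughout, $x$ is a basic probe.

If there is a long mode $j\ne d$, let $B^\circ$ be $\widehat B$ with $V_j$ replaced by $U_j$. Otherwise let $B^\circ=\widehat B$. Lemma 2(a), with $P_j$ in place of $S_j$, gives a nonrandom flat matrix $S^\circ$ such that

$$
B^\circ-B=S^\circ\Theta^\circ,\qquad \|\Theta^\circ\|_F\le C\eta,\qquad \|\widehat B-B^\circ\|_F\le C\eta p_d^{-1/2}. \tag{S3}
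$$

**Step 1: the linear term and the short modes.** We have

$$
\sqrt{p_d}\,W\Phi^\top=\epsilon_d\sum_\alpha\Xi_\alpha\widehat B\,(\widehat B^\top B)J_\alpha^\top . \tag{S4}
$$

By Lemma 1(a), $x^\top\Xi_\alpha S^\circ$ and $x^\top\Xi_\alpha B$ are $O_p(1)$. Thus (S1) and (S3) give

$$
\epsilon_d\sum_\alpha x^\top\Xi_\alpha B^\circ(\widehat B^\top B)J_\alpha^\top=x^\top L_d\Sigma+O_p(\eta\epsilon_d). \tag{S5}
$$

Lemma 1(a) also gives $|L_d|_i=O_p(\epsilon_d)$ and $U^\top L_d=O_p(\epsilon_d)$. Since $U$ is flat,

$$
|PL_d|_i=O_p(\epsilon_dp_d^{-1/2}). \tag{S6}
$$

**Step 2: the quadratic term.** Let $\Gamma=T^{-1}\sum_te_te_t^\top$ and $\bar\Gamma=\mathbb E_{\mathcal H}\Gamma$. The matrix $\sqrt{p_d}\,x^\top WW^\top U$ is $\sqrt{p_d}/p$ times the sum of the diagonal blocks of

$$
(\widehat B\otimes x)^\top\Gamma(\widehat B\otimes U).
$$

There is one block for each column of $\widehat B$, so their number is fixed.

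Put $S=\bigotimes_{l\ne d}S_l$. By Lemmas 1(b) and 2(a), the contribution of $\Gamma-\bar\Gamma$ is

$$
O_p\Big(\frac{\sqrt{p_d}\,\|S\|_F^2}{p\sqrt T}\Big)=
\begin{cases}
O_p(\epsilon_dp^{-1/2}),&\text{if all }l\ne d\text{ are short},\\
O_p(\epsilon_j^2\sqrt{p_d}/p_{-j}),&\text{if }j\ne d\text{ is long}.
\end{cases} \tag{S7}
$$

Both bounds are $o_p(r_d)$. The first also holds whenever $\widehat B=B^\circ$, on using $S^\circ$ in place of $S$.

For the mean, the difference between $(\widehat B\otimes x)^\top\bar\Gamma(\widehat B\otimes U)$ and its value at $\widehat B=B$ is

$$
\{(\widehat B-B)\otimes x\}^\top\bar\Gamma(B\otimes U)
+(\widehat B\otimes x)^\top\bar\Gamma(S^\circ\Theta^\circ\otimes U)
+(\widehat B\otimes x)^\top\bar\Gamma\{(\widehat B-B^\circ)\otimes U\}.
$$

Each term is $O(\eta p_d^{-1/2})$. For the first two, use Lemma 2(b). For the third, use (S3) and $\|\bar\Gamma\|\le c$. The value at $B$ is $O(p_d^{-1/2})$ by Lemma 2(b). Consequently,

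$$
\sqrt{p_d}\,x^\top WW^\top U=x^\top\beta_{d,0}\Sigma+o_p(r_d),\qquad x^\top\beta_{d,0}=O_p(1/p). \tag{S8}
$$

**Step 3: estimators of the long mode.** Suppose $j$ is long. Let $\mathcal G_j$ consist of the normalized moPCA estimator of mode $j$ and all normalized outputs of a mode-$j$ projection step with inputs in the sets $\mathcal N_l$.

All modes other than $j$ are short. Apply Steps 1 and 2 with $d=j$ and $x=P_j^\perp/\sqrt{p_j}$. They give

$$
P_j^\perp W\Phi^\top=O_p(\epsilon_j),\qquad P_j^\perp WW^\top U_j=O_p(1/p+\epsilon_jp^{-1/2})=O_p(1/p_j+\epsilon_j^2).
$$

Let $S_{-j}=\bigotimes_{l\ne j}S_l$, which is flat. Lemmas 2(a) and 3, identity (S4) and Proposition 1 show that, uniformly over $V_j\in\mathcal G_j$,

$$
V_j-U_j=N^{-1/2}(I-P_j)\sum_{\alpha'}\Xi_{\alpha'}^{(j)}S_{-j}K_{\alpha'}+R_j, \tag{S9}
$$

where

$$
K_{\alpha'}=B_jJ_{\alpha'}^{(j)\top}\Sigma_j^{-1}+o_p(1),\qquad R_j=O_p(1/p_j+\epsilon_j^2).
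$$

In particular, by (S2), $\mathcal G_j\subset\mathcal N_j$ with probability tending to one.

**Step 4: the effect of the long mode.** Let $j\ne d$ be long and $V_j\in\mathcal G_j$. Let $\widehat B'$, $B'$ and $S'$ be the Kronecker products of $V_l$, $U_l$ and $S_l$ over $l\notin\{d,j\}$. An empty product equals $1$. The entries of $\epsilon_dx^\top\Xi_\alpha(\widehat B-B^\circ)$ are a rearrangement of those of

$$
\epsilon_d(\widehat B'\otimes x)^\top\Xi_\alpha^{(j)\top}(V_j-U_j). \tag{S10}
$$

By Lemma 2(a), in upper bounds we may replace $\widehat B'\otimes x$ by the nonrandom matrix $y=S'\otimes x$, with $\|y\|_F\le C$. Insert (S9) into (S10), and write $\Gamma_{\alpha\alpha'}=\Xi_\alpha^{(j)\top}\Xi_{\alpha'}^{(j)}$. There are four contributions.

* Since $y^\top\Xi_\alpha^{(j)\top}=O_p(\sqrt{p_j})$, the remainder $R_j$ contributes $O_p(\epsilon_dp_j^{-1/2}+\sqrt{p_d}\,\epsilon_j^3)$. This is $o_p(r_d)$ because $\sqrt{p_d}\,\epsilon_j\le T^{-1/2}$.
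* Since $y^\top\Xi_\alpha^{(j)\top}U_j$ and $U_j^\top\Xi_{\alpha'}^{(j)}S_{-j}$ are $O_p(1)$, the part containing $P_j$ contributes $O_p(\epsilon_dN^{-1/2})$.
* By Lemma 1(b), the centered part of $\Gamma_{\alpha\alpha'}$ contributes $O_p(\epsilon_d\sqrt{p_j/N})=o_p(\epsilon_d)$.
* Assumption 4 gives $\|\mathbb E_{\mathcal H}\Gamma_{\alpha\alpha'}\|_\infty\le cp_j$. Hence, by Lemma 2(b),
$$\epsilon_dN^{-1/2}\big\|(I\otimes x)^\top(\mathbb E_{\mathcal H}\Gamma_{\alpha\alpha'})S_{-j}\big\|_F\le C\epsilon_j^2 .$$
In this part we may therefore replace $\widehat B'$ and $K_{\alpha'}$ by their leading terms, at a cost of $o_p(\epsilon_j^2)$.

Since $S_{-j}B_j=B_j$, expression (S10) equals

$$
\epsilon_dN^{-1/2}\sum_{\alpha'}(B'\otimes x)^\top(\mathbb E_{\mathcal H}\Gamma_{\alpha\alpha'})B_jJ_{\alpha'}^{(j)\top}\Sigma_j^{-1}+o_p(r_d). \tag{S11}
$$

By (S1), the leading term is $\epsilon_d\mathbb E_{\mathcal H}\{(B'\otimes x)^\top\Xi_\alpha^{(j)\top}L_j/\sqrt{p_j}\}$. Undo the rearrangement, multiply by $J_\alpha^\top$ and sum over $\alpha$. The result is $x^\top\beta_{d,j}\Sigma$.

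This formula for $x^\top\beta_{d,j}\Sigma$ holds for every $j\ne d$, long or short. As $B_j$ is flat, Lemma 2(b) gives $|\beta_{d,j}|_i=O_p(\epsilon_j^2)$. For short $j$ this is $o_p(\epsilon_d)$, because $\epsilon_j^4/\epsilon_d^2\le T^{-1/2}/p_d$.

**Step 5: conclusion and iteration.** Put $\mathcal G_l=\mathcal N_l$ for short modes. Let $H=P^\perp(W\Phi^\top+WW^\top U)$ as in Lemma 3. For inputs $V_l\in\mathcal G_l$ and both basic probes, (S5), (S8) and (S11) give

$$
\sqrt{p_d}\,x^\top H=x^\top\Big(L_d+\beta_{d,0}+\sum_{j\ne d}\beta_{d,j}\Big)\Sigma+o_p(r_d).
$$

In particular $\|H\|_F=O_p(r_d)$. Lemma 3 and (S6) now give the stated expansion, uniformly over these inputs.

By (S2), on one event of probability tending to one, every such output in a short mode $d$ belongs to $\mathcal G_d$. In the long mode this holds by the definition of $\mathcal G_j$. The moPCA estimators also belong to these sets. By induction on that event, every projection step has its inputs in the sets $\mathcal G_l$. $\square$

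### Proof of Theorem 3.2

(i) Condition (1.3) says that $1/p+\sum_{j\ne d}\epsilon_j^2=o(\epsilon_d)$. Apply Theorem 3.1 and Assumption 5.

(ii) Let $j$ maximize $p_j$ over $\{0,1,\dots,D\}\setminus\{d\}$, and put $m=N/p_j$. Where $p_j\le m\sqrt{p_d}$, take $A_d^*=A_d$. There $(p_j/N)/\epsilon_d\le p_d^{-1/4}$, so part (i) applies. It remains to treat $p_j>m\sqrt{p_d}$, where both $m$ and $p_j/m$ diverge.

*The Gram matrix.* Unfold the whole data array along mode $j$ and divide by $\sqrt N$. This gives a $p_j\times m$ matrix $Y=Y_0+Z_j$, where $Y_0$ is the signal. Put

$$
G=Y^\top Y,\qquad G_0=Y_0^\top Y_0,\qquad \bar G=\mathbb E_{\mathcal H}G,\qquad G'=Z_j^\top Z_j-\mathbb E_{\mathcal H}Z_j^\top Z_j .
$$

Then $\Delta:=G-\bar G=Y_0^\top Z_j+Z_j^\top Y_0+G'$. We have $\|\mathbb E_{\mathcal H}ee^\top\|\le c$ and $\|Y_0\|_F=O_p(1)$. Together with Lemma 1(b), these give

$$
\|\bar G-G_0\|\le c/m,\qquad \|\Delta\|_F=O_p(p_j^{-1/2}). \tag{S12}
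$$

Let $V=(V_l)_{l\in[D]\setminus\{d,j\}}$ be the normalized moPCA estimators. If $j=0$, put $[G]=G$ and $Q=\bigotimes_lV_lV_l^\top$. If $j\ge1$, let $[G]$ be the rank-$k_j$ spectral truncation of $G$, and put $Q=I_T\otimes\bigotimes_lV_lV_l^\top$. In the latter case $[G]=Y^\top\widehat A_j\widehat A_j^\top Y/p_j$.

In both cases, PmoPCA uses the leading eigenvectors of the symmetric matrix $\mathsf M(G,V)$ defined by

$$
a^\top\mathsf M(G,V)\,b=\operatorname{tr}\{(Q\otimes ba^\top)[G]\},\qquad a,b\in\mathbb R^{p_d}.
$$

Let $\Psi(G,V)$ be these aligned eigenvectors. If $\Pi'$ is the projector onto their span, then $\Psi=\Pi'U(U^\top\Pi'U)^{-1/2}$.

*Smoothness.* Extend $\Psi$ to symmetric $G$ and arbitrary $p_l\times k_l$ matrices $V_l$. With probability tending to one, its first two derivatives are bounded in spectral norm on a neighborhood of $(G_0,(U_l))$. Neither the bound nor the radius depends on the dimensions.

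Indeed, Assumption 1 keeps the relevant spectral gaps bounded below. The resolvent integral for a spectral projector then bounds its derivatives, and those of $[G]$. In the trace defining $\mathsf M$, either $Q$ or $[G]$ has bounded rank. The same is true of its first two directional derivatives, which are limits of finite differences. The trace therefore introduces no dimensional factor.

Also, $\mathsf M(G_0,V)=U\Sigma(V)U^\top$ with $\Sigma(V)$ close to $\Sigma$. So $\Psi(G_0,V)=U$ for all nearby $V$, and hence $\|\partial_V\Psi(G,V)\|\le C\|G-G_0\|$.

*The center.* Let $V_l^*$ be the aligned leading eigenvectors of $N^{-1}\sum_t\mathbb E_{\mathcal H}X_t^{(l)}X_t^{(l)\top}$. This matrix differs from its sample version by $O_p(\epsilon_l)$, by Lemma 1(a) and (c). Thus

$$
V_l-V_l^*=O_p(\epsilon_l)=O_p(p_j^{-1/2}),\qquad V_l^*-U_l=o_p(1).
$$

Define $A_d^*=\sqrt{p_d}\,\Psi(\bar G,V^*)$. Taylor's formula and (S12) give

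$$
\Psi(G,V)-\Psi(\bar G,V^*)=\partial_G\Psi(G_0,V^*)[\Delta]+O_p\{(m^{-1}+p_j^{-1/2})p_j^{-1/2}\}.
$$

The remainder is $o_p(N^{-1/2})$, because $N=mp_j$ and both $m$ and $p_j/m$ diverge.

*The derivative.* It equals $P^\perp\dot{\mathsf M}U\Sigma(V^*)^{-1}$, where $\dot{\mathsf M}$ is the derivative of $\mathsf M$ in direction $\Delta$, and $\Sigma(V^*)=\Sigma+o_p(1)$. Let $\Pi=I$ if $j=0$, and let $\Pi$ project onto the range of $G_0$ otherwise. The derivative of $[G]$ is $\Pi\Delta+\Delta\Pi-\Pi\Delta\Pi$.

Let $x$ be the $i$th column of $P^\perp$, let $u$ be a column of $U$, and let $Q^*$ be $Q$ at $V^*$. Since $(Q^*\otimes ux^\top)Y_0^\top=0$,

$$
x^\top\dot{\mathsf M}u=\operatorname{tr}\{(Q^*\otimes ux^\top)Z_j^\top Y_0\}+\operatorname{tr}\{\Pi(Q^*\otimes ux^\top)G'\}.
$$

The coefficient of $G'$ is $\mathcal H$-measurable, with bounded rank and norm. By Lemma 1(b), the second trace is $O_p(\sqrt{p_j}/N)=o_p(N^{-1/2})$.

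Collecting the first trace over the columns $u$ gives $N^{-1/2}\sum_\alpha x^\top\Xi_\alpha B^*J_\alpha^\top$. Here $B^*$ is $B$ with $U_l$ replaced by $V_l^*V_l^{*\top}U_l$ for $l\notin\{d,j\}$. This matrix is $\mathcal H$-measurable and $B^*-B=o_p(1)$. Lemma 1(a), (S1) and (S6) now give

$$
\widetilde A_{d,i\cdot}-A^*_{d,i\cdot}=L_{d,i\cdot}+o_p(\epsilon_d).
$$

Assumption 5 completes the proof. $\square$

### Proof of Theorem 3.3

Let $V_l=\widetilde A_l/\sqrt{p_l}$. The estimated factor is

$$
\widetilde{\mathcal F}_t=p^{-1/2}\mathcal X_t\times_lV_l^\top=\mathcal F_t\times_l(V_l^\top U_l)+p^{-1/2}\mathcal E_t\times_lV_l^\top ,
$$

with products over all modes. Alignment makes $V_l^\top U_l$ symmetric, so

$$
I-V_l^\top U_l=\tfrac12(V_l-U_l)^\top(V_l-U_l)=O_p(r_l^2).
$$

Apply Lemmas 1(a) and 2(a) to the noise term. Replacing a long-mode estimator $V_j$ by $U_j$ costs $O_p(r_j\sqrt{p_j/p})=o_p(\varrho)$. Replacing the short-mode estimators afterwards costs $O_p(\eta p^{-1/2})$. Hence

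$$
\widetilde{\mathcal F}_t-\mathcal F_t=p^{-1/2}\mathcal E_t\times_lU_l^\top+o_p(\varrho)=O_p(\varrho).
$$

By Theorem 3.1, each given row of $\widetilde A_l-A_l$ equals the corresponding row of $L_l$ up to $o_p(\varrho)$. Expand the multilinear expression $\widetilde{\mathcal S}_t=\widetilde{\mathcal F}_t\times_l\widetilde A_l$ to first order. The remaining terms are $O_p(\varrho^2)$. $\square$

### Proof of Theorem 3.4

By Proposition 1 on each block, all normalized inputs lie in the sets $\mathcal N_l$ with probability tending to one. Define $\Phi$ and $W$ as in the proof of Theorem 3.1, now with a separate $\widehat B$ for each block. Lemma 3 still applies.

Write $W=W^\circ+W'$, where $W^\circ$ uses $B^\circ$ in place of $\widehat B$. Apply Steps 1 and 2 on each block, using the first bound in (S7). For a basic probe $x$, they give

$$
\sqrt{p_d}\,x^\top(W^\circ\Phi^\top+W^\circ W^{\circ\top}U)=x^\top L_d\Sigma+o_p(\epsilon_d)+O_p(1/p). \tag{S13}
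$$

By Lemma 1(a) and (S3), $x^\top W^\circ$ and $U^\top W^\circ$ are $O_p(p^{-1/2})$.

If no mode other than $d$ is long, then $W'=0$, and Lemma 3 and (S6) finish the proof. Otherwise let $j\ne d$ be long, and put

$$
\omega=\vartheta(T/4)\epsilon_j^2\le\frac1{Tp_d},\qquad \nu=\epsilon_j+p_j^{-1/2}\le2T^{-1/4}p_d^{-1/2}.
$$

Fix a block $b$. Let $Z_{[b]}$ contain the columns of $Z_j$ from $I_b$, and put $\Phi_{\bar b}=T^{-1/2}[F_t^{(j)}B_j^\top]_{t\in I_{\bar b}}$. The input $V_j$ for block $b$ consists of the leading left singular vectors of $Y_{\bar b}=U_j\Phi_{\bar b}+Z_{[\bar b]}$. Therefore

$$
V_j=Y_{\bar b}v,\qquad v=Y_{\bar b}^\top V_j\Lambda^{-1},\qquad \Lambda=V_j^\top Y_{\bar b}Y_{\bar b}^\top V_j=\Sigma_j/4+o_p(1).
$$

Proposition 1 and Lemma 1(c) show that $V_j-U_j$, $Z_{[\bar b]}^\top U_j$ and $Z_{[\bar b]}^\top V_j$ are all $O_p(\nu)$. It follows that

$$
v=\Phi_{\bar b}^\top K'+v',\qquad V_j-U_j=U_jK''+Z_{[\bar b]}v, \tag{S14}
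$$

with $K'=O_p(1)$ and $v',K''=O_p(\nu)$. For the last bound, note that $K''=U_j^\top(V_j-U_j)-U_j^\top Z_{[\bar b]}v$.

Now let $x$ be any probe, and let $w$ be an $\mathcal H$-measurable matrix with $|I_b|$ rows and $\|w\|\le C$. With $\widehat B'$ and $S'$ as in Step 4, we claim that

$$
(w\otimes\widehat B'\otimes x)^\top Z_{[b]}^\top(V_j-U_j)=O_p\big(\nu N^{-1/2}\|w\|_F\|x\|_F+\omega p_d^{-1/2}\big). \tag{S15}
$$

By Lemma 2(a), it suffices to prove this with $y=w\otimes S'\otimes x$ as the left factor. The term $U_jK''$ in (S14) contributes $O_p(\nu N^{-1/2}\|y\|_F)$, since $\|\mathbb E_{\mathcal H}ee^\top\|\le c$.

Split $Z_{[b]}^\top Z_{[\bar b]}=\bar G+G'$ into its conditional mean and its centered part. By Lemma 1(b),

$$
y^\top G'\Phi_{\bar b}^\top=O_p(\epsilon_jN^{-1/2}\|y\|_F),\qquad y^\top G'=O_p(N^{-1/2}\|y\|_F).
$$

The second bound uses that $G'$ has at most $N/p_j$ columns. Hence $y^\top G'v=O_p(\nu N^{-1/2}\|y\|_F)$.

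The $(t,s)$ block of $\bar G$ has absolute row and column sums at most $\epsilon_j^2\gamma_{ts}$, and $|t-s|\ge T/4$. So $\|\bar G\|\le c\omega$ and $y^\top\bar Gv'=O_p(\omega\nu)$. Each row of $\bar G\Phi_{\bar b}^\top$ with time index $t$ has norm at most

$$
C\epsilon_j^2(Tp_{-j})^{-1/2}g_t,\qquad g_t=\sum_{s\in I_{\bar b}}\gamma_{ts}\|\mathcal F_s\|_F .
$$

The Schur test gives $\sum_{t\in I_b}g_t^2=O_p\{T\vartheta(T/4)^2\}$. Since $x$ is a probe,

$$
\|(I\otimes x)^\top\bar G\Phi_{\bar b}^\top\|_F^2\le C\,\frac{p_{-j}}{p_d}\cdot\frac{\epsilon_j^4}{Tp_{-j}}\sum_{t\in I_b}g_t^2=O_p(\omega^2/p_d).
$$

As $\|w\otimes S'\|\le C$, this proves (S15).

Take $w=T^{-1/2}(f_{t\alpha})_{t\in I_b}$ in (S15), and sum over $\alpha$ and $b$. For a basic probe $x$, we obtain

$$
\sqrt{p_d}\,x^\top W'\Phi^\top=O_p(\nu\epsilon_d+\omega).
$$

Next take $w=I$, with the probes $x$ and $U/\sqrt{p_d}$. This shows that $x^\top W'$ and $U^\top W'$ are $O_p(\nu p^{-1/2}+\omega)$. Therefore

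$$
\sqrt{p_d}\,x^\top(WW^\top-W^\circ W^{\circ\top})U=O_p\{\sqrt{p_d}\,(\nu/p+\omega p^{-1/2}+\omega^2)\}=o_p(1/p+\omega).
$$

Combine these bounds with (S13), Lemma 3 and (S6). $\square$

### Proof of Theorem 3.5

We construct one law for the data that has two representations, in which the values of $\|A_{d,i\cdot}\|$ differ by at least $\rho$.

*Construction.* Let $\kappa=\sqrt\rho$. Take $j=0$ if $\rho=1/p$. Otherwise take $j\ne d$ with $\rho=\vartheta(T)\epsilon_j^2$. In both cases $\kappa^2\le p_j/N\to0$.

Let $(A,A')$ be the $p_d\times2k_d$ matrix with $(i',a)$ entry $\sqrt2\cos\{2\pi a(i'-i)/p_d\}$, split into two groups of $k_d$ columns. For $p_d>4k_d$, its columns are orthogonal with squared norm $p_d$, and every entry of row $i$ equals $\sqrt2$. In modes other than $d$ and $j$, fix any loadings satisfying Assumption 2. If $j\ge1$, let the factor entries be independent random signs.

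Let $\mathfrak S(M,w)$ denote the signal array with mode-$d$ loading $M$. The argument $w$ is the mode-$j$ loading if $j\ge1$, and the factor sequence if $j=0$. The map $\mathfrak S$ is bilinear.

Let $\theta$ be an array of independent uniform angles with the shape of $w$. Define, entry by entry,

$$
w_\varphi=\sqrt2\cos(\theta-\varphi),\qquad z_\varphi=\sqrt2\sin(\theta-\varphi).
$$

Let $\mathcal W$ be a standard Gaussian array, with all these sources of randomness independent, and set

$$
\mathcal X=\mathfrak S(A,w_0)+\mathfrak S(\kappa A',z_0)+\mathcal W .
$$

For $\varphi\in\{0,\kappa\}$, the addition formulas give

$$
\mathcal X=\mathfrak S(A\cos\varphi+\kappa A'\sin\varphi,\,w_\varphi)+\big\{\mathfrak S(\kappa A'\cos\varphi-A\sin\varphi,\,z_\varphi)+\mathcal W\big\}. \tag{S16}
$$

We regard the term in braces as noise. For $j=0$, (S16) is a model of the form (1.1). For $j\ge1$, it is a mixture of such models, indexed by the value of $w_\varphi$. In that case, call a value *good* if $\|w_\varphi^\top w_\varphi/p_j-I\|\le p_j^{-1/4}$. By Chebyshev's inequality, good values have probability tending to one.

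*Assumptions 1 and 2.* Normalize the loadings, using good values when $j\ge1$. The factor changes by a transformation tending to the identity. Assumptions 1, 2 and 6.1 then hold with $\Sigma_l=k_{-l}I$, where $k_{-l}=\prod_{l'\ne l}k_{l'}$.

The normalized mode-$d$ loading is $A\cos\psi+A'\sin\psi$, where $\tan\psi=\kappa\tan\varphi$. Its $i$th row has norm $\ell_\varphi=\sqrt{2k_d}(\cos\psi+\sin\psi)$. Thus, eventually,

$$
\ell_\kappa-\ell_0=\sqrt{2k_d}\,\rho\{1+o(1)\}\ge\rho . \tag{S17}
$$

*Assumption 6.* Given $w_\varphi$ and the factors, the entries of $z_\varphi$ are independent random signs multiplied by bounded constants. The first part of the noise is therefore centered, has entries bounded by $C\kappa$, and has independent slices along mode $j$. We may take

$$
\gamma_{ts}=
\begin{cases}
(1+C\kappa^2p)\mathbf 1\{t=s\}=(1+C)\mathbf 1\{t=s\},&j=0,\\
\mathbf 1\{t=s\}+C\kappa^2p_{-j}=\mathbf 1\{t=s\}+C\vartheta(T)/T,&j\ge1.
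\end{cases}
$$

Since $\vartheta$ is nonincreasing and all lags are below $T$, Assumption 6.3 holds. The noise is a linear image of independent signs and standard Gaussians. The map has bounded norm because the noise covariance does. So Assumption 6.2 holds too.

*Assumption 5.* The contribution of $\mathcal W$ converges to $N(0,k_{-d}I)$. The contribution of the other noise part is a sum of $p_j$ conditionally independent centered terms, each bounded by $C\kappa\sqrt{Tp_{-d}}/p_j$. Its variance is at most $C\kappa^2Tp_{-d}/p_j\le C/p_d$. Hence Assumption 5 holds with $\Omega_{di}=k_{-d}I$.

*Conclusion.* For either $\varphi$, every sequence of good mixture components belongs to $\mathfrak C(\vartheta)$. A limit statement that holds along every such sequence holds uniformly over the good components, and hence for the mixture.

Suppose $\bar A_d$ has the oracle limit throughout $\mathfrak C(\vartheta)$. The statistic $\|\bar A_{d,i\cdot}\|$ does not depend on alignment. By the delta method, under the single law of $\mathcal X$,

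$$
\epsilon_d^{-1}(\|\bar A_{d,i\cdot}\|-\ell_\varphi)\Rightarrow N(0,1/k_{-d})\qquad\text{for both }\varphi=0\text{ and }\varphi=\kappa .
$$

This forces $\ell_\kappa-\ell_0=o(\epsilon_d)$. By (S17), part (i) follows.

For part (ii), the interval contains both $\ell_0$ and $\ell_\kappa$ with probability at least $1-2a-o(1)$ under this law. The same then holds for some sequence of good components with $\varphi=0$. Apply (S17). $\square$

## S3 Technical lemmas

**Lemma 1.** *Let Assumptions 2–4 hold, and let $M,M_1,M_2$ be $\mathcal H$-measurable matrices.*

*(a) If $\mathsf Z$ is $E_t^{(l)}$ or $\Xi_\alpha^{(l)}$, then*
$$\mathbb E_{\mathcal H}\|M_1^\top\mathsf ZM_2\|_F^2\le c\|M_1\|_F^2\|M_2\|_F^2 .$$

*(b) The bounds*
$$
\operatorname{Var}_{\mathcal H}\operatorname{tr}(M\Gamma)\le c\tau\|M\|_F^2,\qquad
\mathbb E_{\mathcal H}\|M_1^\top(\Gamma-\mathbb E_{\mathcal H}\Gamma)M_2\|_F^2\le c\tau\|M_1\|_F^2\|M_2\|_F^2
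$$
*hold when $(\Gamma,\tau)$ is any of*
$$
\Big(T^{-1}\sum_te_te_t^\top,\ \frac1T\Big),\qquad \Big(Z_lZ_l^\top,\ \frac1{Np_l}\Big),\qquad \big(\Xi_\alpha^{(l)\top}\Xi_{\alpha'}^{(l)},\ p_l\big).
$$
*Under Assumption 6 they also hold for $(Z_j^\top Z_j,\ p_j/N^2)$, $0\le j\le D$.*

*(c) For $l\in[D]$,*
$$
Z_lZ_l^\top-\mathbb E_{\mathcal H}Z_lZ_l^\top=O_p(\epsilon_l),\qquad \|Z_l\|^2=O_p(\epsilon_l+1/p_l),
$$
$$
Z_lZ_l^\top U_l=O_p(1/p_l+\epsilon_l^2),\qquad M^\top Z_l=O_p(p_l^{-1/2}\|M\|_F).
$$

*Proof.* (a) The second-moment matrices of $e_t$ and $\xi_\alpha$ have spectral norm at most $c$. Apply this to each entry and sum.

(b) Up to normalization, $\operatorname{tr}(M\Gamma)$ is one of the quadratic forms in Assumption 3, 4 or 6. In the four cases its coefficient matrix is, up to reordering and transposition, $M$, $I_{p_{-l}}\otimes M$, $I_{p_l}\otimes M$ or $I_{p_j}\otimes M$. This gives the first bound. For the second, use rank-one $M$ and sum over pairs of columns.

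(c) Part (a) gives $\|\mathbb E_{\mathcal H}Z_lZ_l^\top\|\le c/p_l$ and the last claim. The other claims follow from part (b) with $M_1=I$ and $M_2\in\{I,U_l\}$, using $N^{-1/2}\le1/p_l+\epsilon_l^2$. $\square$

**Lemma 2.**

*(a) Let $V_l\in\mathcal N_l$ for $l$ in a set of modes, and take Kronecker products over that set. With $S=\bigotimes S_l$,*
$$
\bigotimes V_l=S\Big(\bigotimes U_l+\Theta\Big),\qquad \|\Theta\|_F\le C\eta,\qquad S\bigotimes U_l=\bigotimes U_l .
$$
*If all these modes are short, $S$ is flat and $\|S\|_F\le C$. If they include the long mode $j$, then $\|S\|_F^2\le Cp_j\sqrt T\epsilon_j^2$.*

*(b) Let $\Gamma$ be an $n\times n$ matrix indexed by a product of modes that includes mode $d$. If $S$ is flat and $x$ is a probe, then*
$$
\|(I\otimes x)^\top\Gamma S\|_F\le C\|\Gamma\|_\infty\,p_d^{-1/2}.
$$

*Proof.* (a) We have $S_lU_l=U_l$ and $\|S_l^{-1}\|\le1/s_l$. Therefore $\|S_l^{-1}V_l-U_l\|_F\le\eta$. Take Kronecker products. Each row of $S_l$ has norm at most $Cp_l^{-1/2}+s_l\le Cs_l$, which gives the other claims.

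(b) Every row of $\Gamma S$ has norm at most $C\|\Gamma\|_\infty n^{-1/2}$. A column $x_a$ produces $n/p_d$ rows of $(I\otimes x)^\top\Gamma S$, each of norm at most $C\|x_a\|_1\|\Gamma\|_\infty n^{-1/2}$. Sum their squares. $\square$

**Lemma 3.** *Let Assumptions 1–4 hold, fix a mode $d$, and drop its index from $U_d,P_d,\Sigma_d$. Let $Y=U\Phi+W$, where $\Phi\Phi^\top=\Sigma+o_p(1)$ and $W=Z_d\Upsilon$ for a possibly random $\Upsilon$ with $\|\Upsilon\|\le1$. Let $V$ contain the $k_d$ aligned leading left singular vectors of $Y$, and put*
$$H=P^\perp(W\Phi^\top+WW^\top U).$$
*Then $H=o_p(1)$ and $V-U=HK+R$, where $K=\Sigma^{-1}+o_p(1)$ and*

$$
\|R\|_F=O_p(\epsilon_d+1/p_d+\|H\|_F)\,\|H\|_F,\qquad \sqrt{p_d}\,\|R_{i\cdot}\|=o_p(1)\,\|H\|_F .
$$

*The bounds are uniform over any family of pairs $(\Phi,\Upsilon)$ for which the hypothesis on $\Phi$ is uniform.*

*Proof.* By Lemma 1(c), $\|W\|\le\|Z_d\|=o_p(1)$. Hence $H=o_p(1)$, since it has $k_d$ columns, and $\|YY^\top-U\Sigma U^\top\|=o_p(1)$. The Davis–Kahan theorem gives $\delta:=\|P^\perp V\|_F=o_p(1)$.

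By alignment, $U^\top V$ is symmetric with eigenvalues in $[0,1]$. Also $I-(U^\top V)^2=V^\top P^\perp V$. It follows that $\|I-U^\top V\|_F\le\delta^2$ and $\Lambda:=V^\top YY^\top V=\Sigma+o_p(1)$.

Multiply $V\Lambda=YY^\top V$ by $P^\perp$ to get

$$
P^\perp V=HK+P^\perp WW^\top P^\perp V\Lambda^{-1},\qquad K=U^\top V\Lambda^{-1}.
$$

Since $\|W\|=o_p(1)$, we have $\delta\le C\|H\|_F$ with probability tending to one. The remainder is

$$
R=P^\perp WW^\top P^\perp V\Lambda^{-1}-U(I-U^\top V).
$$

Thus $\|R\|_F\le C(\|Z_d\|^2\delta+\delta^2)$. If $x$ is the $i$th column of $P^\perp$, then

$$
\sqrt{p_d}\,\|R_{i\cdot}\|\le C\big(\sqrt{p_d}\,\|x^\top Z_d\|\,\|Z_d\|\,\delta+\delta^2\big).
$$

Lemma 1(c) bounds the terms involving $Z_d$, none of which depends on $(\Phi,\Upsilon)$. $\square$
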